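\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the compact interface property]{A short proof of the
compact interface property for the stochastic heat equation with seed bank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie proved that the stochastic heat equation with seed bank, started from a
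Heaviside profile, has a compact interface at all times. We give a short proof
of this theorem. The switching terms cancel in a weighted sum of the active
and the dormant population, and we apply It\^o's formula to this sum with an
explicit test function that does not depend on time. The other ingredients
are a first moment bound and the usual estimate for spatial increments at a
fixed time. No duality, delay PDE, stopping time or chaining is needed. The
proof covers all positive switching rates and gives Gaussian tails for the
edges of the interface.
\end{abstract}

\maketitle

\section{Introduction and main result}

Consider two neutral types in a population on the real line. In Shiga's
continuum stepping stone model \cite{S88}, the frequency $u(t,x)\in[0,1]$ of
the first type solves
\begin{equation}\label{eq:classical}
  \partial_t u=\frac{\Delta}{2}u+\sqrt{u(1-u)}\,\dot W,
\end{equation}
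with $\dot W$ a space-time white noise. In a profile $f\colon\R\to[0,1]$, the
types can coexist only between the two edges
\[
  L(f)=\inf\{x\in\R : f(x)<1\},\qquad R(f)=\sup\{x\in\R : f(x)>0\}.
\]
Tribe \cite{T95} showed that under \eqref{eq:classical} edges which are finite
initially stay finite. This is the \emph{compact interface property}. It is
the counterpart of Iscoe's compact support theorem for super-Brownian motion
\cite{I88}, and Mueller, Mytnik and Ryzhik \cite{MMR21} proved it for a wide
class of additional reaction terms. Other noise coefficients are treated in
\cite{S94,K97}, and the introduction of \cite{MW26} gives a recent overview of
the available methods.

Blath, Hammer and Nie \cite{BHN23} added a seed bank to the model. Dormant
individuals neither move nor reproduce. If $v(t,x)$ is the frequency of the
first type among them and $c,c'>0$ are the switching rates, the system reads
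\begin{equation}\label{eq:seedbank}
\begin{aligned}
  \partial_t u&=\frac{\Delta}{2}u+c(v-u)+\sqrt{u(1-u)}\,\dot W,\\
  \partial_t v&=c'(u-v).
\end{aligned}
\end{equation}
A type which has once been present at a site remains in the seed bank there
forever. Nie \cite[Theorem 1.1]{N22} proved that the interface is compact in
spite of this memory. Our purpose is to give a simpler proof of that result,
which is the case $c=c'\ge1$ of the following statement.

\begin{thm}\label{thm:main}
Let $c,c'>0$, and let $(u,v)$ solve \eqref{eq:seedbank} with
$u_0=v_0=\ind_{]-\infty,0]}$. With probability one, the four edges
\[
  L(u(t,\cdot)),\quad R(u(t,\cdot)),\quad L(v(t,\cdot)),\quad R(v(t,\cdot))
\]
are finite for all $t\ge0$.
\end{thm}

The proof in \cite{N22} adapts that of \cite{T95}. It uses a Laplace
functional whose test function solves a nonlinear delay PDE, and so requires
an existence theorem, a comparison theorem and a Feynman--Kac formula for that
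PDE. Since the noise degenerates at $u=1$, the process is stopped when $u$
reaches $1/2$ far to the right. The stopping time is controlled by duality
and a chaining argument in space and time.

We keep the Laplace functional and replace the rest by three observations.
\begin{enumerate}
\item The switching terms cancel in $w=u+(c/c')v$. An explicit,
  time-independent test function $\phi$ therefore suffices.
\item The memory helps. If $w$ vanishes on a half-line at time $t$, then $u$
  and $v$ vanish there at all earlier times.
\item No stopping is needed. If $u(s,x)>1/2$, then $u(s,\cdot)$ has some mass
  $m>0$ just to the right of $x$. For nondecreasing $\phi$, the error
  $\phi(x)^2$ which this point causes in It\^o's formula comes with a factor
  of at most $e^{-m\phi(x)}$. The product is at most $m^{-2}$, however large
  $\phi(x)$ is.
\end{enumerate}

Several ingredients are borrowed. Laplace functionals with an inverse square
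barrier go back to \cite{I88,DIP89}. Their use for Wright--Fisher noise, with
the threshold $1/2$, is taken from \cite{T95,N22}. The weighted sum $w$ is the
familiar conserved quantity of seed bank models (see \cite{BGKW16,GHO22}). The
increment estimate \eqref{eq:increment} is standard (see \cite{W86,S94}), and
H\"older regularity has been used before to bound integrals from below in
support problems, for instance in \cite{HKY22}. What we add is the way these
are combined, and in particular observation (3), which we have not seen
elsewhere.

The argument gives a Gaussian tail for the edges, where the proof in
\cite{N22} gives a cubic one. It also applies to the stochastic FKPP equation
with seed bank, a case raised as a question in \cite{N22}; see
Remark~\ref{rem:fkpp}.

\section{The stochastic heat equation with seed bank}

We write $u_t=u(t,\cdot)$ and $\langle f,g\rangle=\int_\R f(x)g(x)\dd x$, and
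we let $G(t,x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/(2t)}$. Initial conditions are
measurable functions $u_0,v_0\colon\R\to[0,1]$. Solutions are understood as in
\cite{BHN23}.

\begin{defn}
A solution of \eqref{eq:seedbank} is a pair $(u,v)$ of adapted $[0,1]$-valued
random fields on a filtered space carrying a white noise $W$, with the
following properties. The field $u$ is continuous on $]0,\infty[\,\times\R$.
For each $\phi\in C_c^\infty(\R)$, almost surely for all $t\ge0$ and $x\in\R$,
\begin{align}
  \langle u_t,\phi\rangle&=\langle u_0,\phi\rangle
   +\int_0^t\Big(\tfrac12\langle u_s,\phi''\rangle
   +c\langle v_s-u_s,\phi\rangle\Big)\dd s+M_t(\phi),\label{eq:weak}\\
  v(t,x)&=v_0(x)+c'\int_0^t\big(u(s,x)-v(s,x)\big)\dd s,\label{eq:ode}
\end{align}
where
$M_t(\phi)=\int_0^t\int_\R\phi(y)\sqrt{u(s,y)(1-u(s,y))}\,
W(\mathrm ds,\mathrm dy)$.
\end{defn}

Apart from standard stochastic calculus, we quote only the following basic
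facts \cite[Theorems 1.1 and 1.2, Proposition 2.4]{BHN23}.

\begin{thm}
For all initial conditions as above, a solution exists and is unique in law.
Any solution satisfies, for each $t>0$ and $x\in\R$, almost surely
\begin{equation}\label{eq:mild}
\begin{aligned}
  u(t,x)&=\int_\R G(t,x,y)u_0(y)\dd y
    +c\int_0^t\!\!\int_\R G(t-s,x,y)\big(v(s,y)-u(s,y)\big)\dd y\dd s\\
  &\qquad+\int_0^t\!\!\int_\R G(t-s,x,y)\sqrt{u(s,y)(1-u(s,y))}\,
    W(\mathrm ds,\mathrm dy).
\end{aligned}
\end{equation}
\end{thm}

We note two consequences of the definition. Solving the linear equation
\eqref{eq:ode} gives the delay representation
\begin{equation}\label{eq:delay}
  v(t,x)=e^{-c't}v_0(x)+c'\int_0^te^{-c'(t-s)}u(s,x)\dd s.
\end{equation}
Next, put $w=u+(c/c')v$, so that $0\le u\le w\le\kappa:=1+c/c'$. Integrating
\eqref{eq:ode} against $(c/c')\phi$ and adding \eqref{eq:weak}, we get
\begin{equation}\label{eq:w}
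  \langle w_t,\phi\rangle=\langle w_0,\phi\rangle
   +\frac12\int_0^t\langle u_s,\phi''\rangle\dd s+M_t(\phi).
\end{equation}
Here $M(\phi)$ is a continuous martingale with quadratic variation
$\int_0^t\langle u_s(1-u_s),\phi^2\rangle\dd s$. By mollification,
\eqref{eq:w} holds for every $\phi\in C_c^2(\R)$.

\section{Proof of Theorem \ref{thm:main}}

From now on, $C$ denotes a finite constant which depends only on $t,c,c'$ and
may change from line to line. The three lemmas used below are proved in
Section~\ref{sec:aux}.

\begin{prop}\label{prop:tail}
Let $(u,v)$ solve \eqref{eq:seedbank} with $u_0=v_0=0$ on $]0,\infty[$, and
let $t>0$. Then, for all $b\ge3$,
\[
  \PP\big(u(s,x)+v(s,x)>0\text{ for some }s\in[0,t],\ x\ge b\big)
  \le C\exp\Big(-\frac{(b-2)^2}{4t}\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to time $t$.} Up to a null set, the event in question
equals
\[
  B=\Big\{\int_b^\infty w(t,x)\dd x>0\Big\}.
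\]
It clearly contains $B$. Outside $B$ we have $\int_b^\infty v(t,x)\dd x=0$, so
\eqref{eq:delay} shows that $u=0$ almost everywhere on
$[0,t]\times[b,\infty[$. By continuity and the assumption on $u_0$, we have
$u=0$ everywhere on this set. By \eqref{eq:delay} again, the same is true
of $v$.

\smallskip
\emph{Step 2: The test function.} For $\eps\in\,]0,1]$, let
\[
  g(x)=12\big(\eps+(x\wedge0)^4\big)^{-1/2}.
\]
This function is $C^2$, nondecreasing, and constant on $[0,\infty[$. For
$x\le0$,
\[
  g''(x)=\frac{72\,x^2(x^4-\eps)}{(\eps+x^4)^{5/2}}
  \le\frac{72}{\eps+x^4}=\frac12\,g(x)^2.
\]
Fix a smooth nondecreasing function $\chi$ which is $0$ on $]-\infty,-2]$ and
$1$ on $[-1,\infty[$. Put
\[
  \phi(x)=(\chi g)(x-b),\qquad I=[b-2,b].
\]
Then $\phi$ is nondecreasing, vanishes to the left of $I$, and equals
$12\eps^{-1/2}$ to the right of $I$. On $[-2,-1]$, the functions $g,g',g''$
are bounded uniformly in $\eps$. Hence $\phi''\le(K+\frac12\phi^2)\ind_I$ for
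an absolute constant $K>0$, and so
\begin{equation}\label{eq:barrier}
  \phi''-(1-u_s)\phi^2\le\big(K+\phi^2\,\ind_{\{u_s>1/2\}}\big)\ind_I.
\end{equation}

\smallskip
\emph{Step 3: The Laplace functional.} By It\^o's formula
(Lemma~\ref{lem:ito}),
\begin{equation}\label{eq:ito}
  \E\big[1-e^{-\langle w_t,\phi\rangle}\big]
  =\frac12\int_0^t\E\Big[e^{-\langle w_s,\phi\rangle}
   \big\langle u_s,\phi''-(1-u_s)\phi^2\big\rangle\Big]\dd s.
\end{equation}
For $s>0$, define
\begin{equation}\label{eq:Y}
  m(s,x)=\int_x^{x+1}u(s,y)\dd y,\qquad
  Y(s,x)=\begin{cases}m(s,x)^{-2}&\text{if }u(s,x)>1/2,\\
  0&\text{otherwise.}\end{cases}
\end{equation}
Note that $Y$ is finite, since $u_s$ is continuous. As $\phi$ is nonnegative
and nondecreasing and $w\ge u$, we have
$\langle w_s,\phi\rangle\ge\phi(x)m(s,x)$ for every $x$. The inequality
$z^2e^{-z}\le1$ for $z\ge0$ now gives the key estimate
\begin{equation}\label{eq:key}
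  e^{-\langle w_s,\phi\rangle}\,\phi(x)^2\,\ind_{\{u(s,x)>1/2\}}\le Y(s,x).
\end{equation}
Inserting \eqref{eq:barrier} and \eqref{eq:key} into \eqref{eq:ito}, we obtain
\begin{equation}\label{eq:uniform}
  \E\big[1-e^{-\langle w_t,\phi\rangle}\big]
  \le\frac12\int_0^t\!\!\int_I\E\big[u(s,x)\big(K+Y(s,x)\big)\big]\dd x\dd s.
\end{equation}
The right-hand side does not depend on $\eps$. On $B$ we have
$\langle w_t,\phi\rangle\to\infty$ as $\eps\downarrow0$, so by Fatou's lemma
the right-hand side is an upper bound for $\PP(B)$.

Lemma~\ref{lem:mass} gives $\E[Y(s,x)^2]\le C$ on $]0,t]\times I$. By the
Cauchy--Schwarz inequality and $u^2\le w$,
\[
  \PP(B)^2\le C\int_0^t\!\!\int_I\E[w(s,x)]\dd x\dd s.
\]
Finally, Lemma~\ref{lem:mean} with $\theta=(b-2)/t\ge1/t$ yields
\begin{equation}\label{eq:meantail}
  \int_0^t\!\!\int_{b-2}^\infty\E[w(s,x)]\dd x\dd s
  \le\frac{\kappa t}{\theta}\,e^{\theta^2t/2-\theta(b-2)}
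  \le\kappa t^2\exp\Big(-\frac{(b-2)^2}{2t}\Big).
\end{equation}
The last two displays prove the proposition.
\end{proof}

\begin{corol}\label{cor:edges}
In the setting of Theorem~\ref{thm:main}, for each $t>0$ there is a random
variable $Z_t$ such that the edges of $u_s$ and $v_s$ lie in $[-Z_t,Z_t]$ for
all $s\in[0,t]$, and
\[
  \PP(Z_t>b)\le C\exp\Big(-\frac{(b-2)^2}{4t}\Big),\qquad b\ge3.
\]
In particular, $Z_t$ has moments of all orders, and Theorem~\ref{thm:main}
holds.
\end{corol}

\begin{proof}
Let $Z_t$ be the infimum of those $b>0$ for which $u=v=0$ on
$[0,t]\times[b,\infty[$ and $u=v=1$ on $[0,t]\times\,]-\infty,-b]$, with
$\inf\emptyset=\infty$. Up to time $t$, all four edges lie in $[-Z_t,Z_t]$.
The pair $(1-u(s,-x),1-v(s,-x))$ solves \eqref{eq:seedbank} with the white
noise $-\dot W(s,-x)$, and its initial values vanish on $]0,\infty[$. The tail
bound follows by applying Proposition~\ref{prop:tail} to this pair and to
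$(u,v)$. Thus almost surely $Z_n<\infty$ for all integers $n\ge1$, which gives
Theorem~\ref{thm:main}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

In this section, $(u,v)$ and $t$ are as in Proposition~\ref{prop:tail}. Fix
$\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For
$\phi\in C^2(\R)$ and $n\ge1$, put $\phi_n(x)=\zeta(x/n)\phi(x)$. Then
$\phi_n\in C_c^2(\R)$, $\phi_n=\phi$ on $[-n,n]$, and
$|\phi_n''|\le C(|\phi|+|\phi'|+|\phi''|)$.

\begin{lemma}\label{lem:mean}
For all $\theta>0$ and $s\ge0$,
\[
  \int_\R e^{\theta x}\,\E[w(s,x)]\dd x\le\frac{\kappa}{\theta}\,
  e^{\theta^2s/2}.
\]
\end{lemma}

\begin{proof}
For $\delta>0$, the function
$\phi(x)=(e^{-\theta x}+\delta e^{\theta x})^{-1}$ is integrable and satisfies
$|\phi'|\le\theta\phi$ and $|\phi''|\le\theta^2\phi$. Take expectations in
\eqref{eq:w} for $\phi_n$ and let $n\to\infty$. By dominated convergence,
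$u\le w$ and $w_0\le\kappa\ind_{]-\infty,0]}$, we get
\[
  \E\langle w_s,\phi\rangle\le\frac\kappa\theta
  +\frac{\theta^2}{2}\int_0^s\E\langle w_r,\phi\rangle\dd r.
\]
The left-hand side is bounded in $s$. Apply Gronwall's lemma, and then
monotone convergence as $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:ito}
Identity \eqref{eq:ito} holds for every nonnegative $\phi\in C^2(\R)$ which
vanishes on $]-\infty,0]$ and for which $\phi,\phi',\phi''$ are bounded.
\end{lemma}

\begin{proof}
The semimartingale $X_s=\langle w_s,\phi_n\rangle$ is nonnegative and starts
at $0$. It\^o's formula gives
$\mathrm d(1-e^{-X})=e^{-X}(\mathrm dX-\frac12\mathrm d[X])$. The integral
against $M(\phi_n)$ has mean zero, since $e^{-X}\le1$. Hence \eqref{eq:w}
gives \eqref{eq:ito} for $\phi_n$. The expression inside the expectation on
the right is bounded in absolute value, uniformly in $n$, by a constant
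multiple of $\int_0^\infty u(s,x)\dd x$. This is integrable over
$[0,t]\times\Omega$ by Lemma~\ref{lem:mean}, so we may let $n\to\infty$.
\end{proof}

The last lemma says that a value above $1/2$ is unlikely to have very little
mass next to it.

\begin{lemma}\label{lem:mass}
The random variable in \eqref{eq:Y} satisfies $\E[Y(s,x)^2]\le C$ for all
$s\in\,]0,t]$ and $x\ge1$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_{10}$ for the norm of $L^{10}(\PP)$. We first check that
\begin{equation}\label{eq:increment}
  \|u(s,x)-u(s,x+z)\|_{10}\le C\sqrt z,\qquad 0\le z\le1.
\end{equation}
The increment is the sum of the three terms of \eqref{eq:mild} at time $s$,
with the heat kernel replaced by $\Gamma(r,y)=G(r,x,y)-G(r,x+z,y)$. Since
$0\le u_0\le\ind_{]-\infty,0]}$ and $x\ge1$, the first term is bounded in
absolute value by
\[
  \int_{-\infty}^0|\Gamma(s,y)|\dd y=\int_x^{x+z}G(s,0,y)\dd y
  \le z\,G(s,0,1)\le z.
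\]
The second is bounded by $2c\sqrt t\,z$, because $|v-u|\le1$ and
$\int|\Gamma(r,y)|\dd y\le z\int|\partial_yG(r,0,y)|\dd y\le z/\sqrt r$. The
third is a stochastic integral. By Plancherel's identity, its quadratic
variation is at most
\[
  \int_0^\infty\!\!\int_\R\Gamma(r,y)^2\dd y\dd r
  =\frac1\pi\int_\R\frac{1-\cos(z\xi)}{\xi^2}\dd\xi=z.
\]
The Burkholder--Davis--Gundy inequality now gives \eqref{eq:increment}.

Let $A=\{u(s,x)>1/2\}$, $m=m(s,x)$ and $h\in\,]0,1]$. On the event
$A\cap\{m\le h/4\}$,
\[
  \frac1h\int_0^h\big(u(s,x)-u(s,x+z)\big)\dd z\ge\frac12-\frac mh\ge\frac14.
\]
By \eqref{eq:increment} and Minkowski's inequality, the left-hand side has
$L^{10}$ norm at most $C\sqrt h$. Markov's inequality gives
$\PP(A\cap\{m\le h/4\})\le Ch^5$. After enlarging $C$, we thus have
$\PP(A\cap\{m\le r\})\le Cr^5$ for all $r\in\,]0,1]$. Since $m\le1$,
\[
  \E[Y(s,x)^2]=\E\big[m^{-4};A\big]
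  =\PP(A)+4\int_0^1r^{-5}\,\PP(A\cap\{m\le r\})\dd r\le C.\qedhere
\]
\end{proof}

\begin{remark}[Selection]\label{rem:fkpp}
Add the drift $\beta u(1-u)$, with $\beta\in\R$, to the first equation of
\eqref{eq:seedbank}. This is the stochastic FKPP equation with seed bank, for
which the results quoted from \cite{BHN23} also hold, with the extra drift in
\eqref{eq:weak} and \eqref{eq:mild}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:edges} remain true, with $C$ depending also on $\beta$. The
proof changes as follows.

Equation \eqref{eq:w} gains the term
$\beta\int_0^t\langle u_s(1-u_s),\phi\rangle\dd s$. Hence the bound of
Lemma~\ref{lem:mean} gains a factor $e^{|\beta|s}$, and $\phi^2$ in
\eqref{eq:ito} becomes
\[
  \phi^2-2\beta\phi\ \ge\ \tfrac12\phi^2-2\beta^2\ind_{[b-2,\infty[}.
\]
In Lemma~\ref{lem:mass}, the drift is bounded by $c+|\beta|$ instead of $c$.
In Step 2, replace $12$ by $24$, so that $g''\le g^2/4$. Then
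\eqref{eq:uniform} holds with the additional term
$\beta^2\int_0^t\int_{b-2}^\infty\E[u(s,x)]\dd x\dd s$, which is bounded as in
\eqref{eq:meantail}. The reflection in Corollary~\ref{cor:edges} only changes
the sign of $\beta$.
\end{remark}

\end{document}
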